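\documentclass[oneside]{amsart}
\usepackage{geometry,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sn}{\mathbb S_n}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\CP}{\mathbb{CP}^\infty}
\newcommand{\OS}[2]{\underline{#1}_{#2}}
\newcommand{\bb}{\mathfrak b}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{Orienting Sphere Bundles over Wilson Spaces at Every Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $EO=E_n^{hG}$ be the fixed points of height $n$ Morava $E$-theory under a finite group containing a formal group automorphism of order $p$. For $p$ odd and $n=p-1$, Chatham proved that every sphere bundle over the Wilson space $Y_{4p-4}$ is $EO$-orientable. We find all Wilson spaces with this property, at every prime and height and for every such $G$. They are the spaces with no cohomology in the degrees $2(p-1),4(p-1),\dots,2n$. In particular, $Y_{2k}$ has the property exactly when $\operatorname{lcm}(k,p-1)>n$. Along the way we show that every $p$-complete stable sphere bundle over a Wilson space comes from a $p$-adic vector bundle.
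\end{abstract}
\maketitle

\section{Introduction}
Fix a prime $p$ and let $S$ be the $p$-complete sphere spectrum. A \emph{sphere bundle} over a connected space $Y$ is a map $f\colon Y\to BGL_1S$. It is orientable for a commutative ring spectrum $R$ if its Thom spectrum has a unital map $Mf\to R$. When $R$ is $KO$ or $TMF$, a vector bundle over a sufficiently connected base is always orientable. For the higher real $K$-theories $EO=E_n^{hG}$ the expected analogue fails \cite[Proposition 2.3.2]{hovey}, and Hovey and Ravenel \cite{hr} suggested replacing the connective covers of $BU$ by Wilson spaces.

Chatham \cite{chatham} confirmed their suggestion for $p$ odd and $n=p-1$, in a strong form: \emph{every} map $Y_{4p-4}\to BGL_1S$ is $EO$-orientable, whether or not it is multiplicative or comes from a vector bundle. He proved the same for $Y_{2p}$. We determine the exact extent of this phenomenon among Wilson spaces.

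\begin{thm}\label{main}
Let $p$ be any prime, let $n\geq1$, and let $G$ be a finite subgroup of the extended Morava stabilizer group such that $G\cap\Sn$ has an element of order $p$. For a Wilson space $Y$ the following are equivalent.
\begin{enumerate}
\item For every map $f\colon Y\to BGL_1S$ there is a unital map $Mf\to EO$, and hence a Thom equivalence $EO\wedge Mf\simeq EO\wedge Y_+$ of $p$-complete $EO$-modules.
\item Every complex vector bundle over $Y$ is $EO$-orientable.
\item $H^{2i}(Y;\F_p)=0$ whenever $0<i\leq n$ and $p-1$ divides $i$.
\end{enumerate}
\end{thm}

The hypothesis on $G$ only excludes a trivial case. Without it, (1) holds for all $Y$ by Lemma \ref{sylow}.

Chatham's proofs rely on the known homotopy groups of $EO$ at height $p-1$. At greater heights, Bhattacharya and Chatham \cite{bc} oriented large multiples of complex vector bundles when $G=C_p$, and sharper results of that kind at $p=2$ follow from \cite{kw,hs}. Quinn and Zhu \cite{qz} use Wilson spaces to construct structured orientations of even and strongly even ring spectra. Our proof uses no homotopy groups of $EO$. The first step is independent of $EO$ altogether.

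\begin{thm}\label{linear}
Every sphere bundle over a Wilson space is the sphere bundle of a real vector bundle.
\end{thm}

We then orient vector bundles. If $W$ is a $(2n+2)$-connective Wilson space, the Morava $K$-theory of $W$ is a power series ring on variables that are freely permuted by a given finite $p$-subgroup $G\subset\Sn$. This lets us descend Thom classes along the addition map $\Map(G,W)\to W$, and upstairs we build Thom classes as norms. At $p=2$ real bundles need a further argument, which uses the Real orientation of Hahn and Shi \cite{hs}.

\subsection*{Background}
Let $E=E_n$ be the Morava $E$-theory of the Honda formal group law $\Gamma$ over $\F=\F_{p^n}$, and let $\Sn=\operatorname{Aut}(\Gamma)$. The extended stabilizer group $\Sn\rtimes\operatorname{Gal}(\F/\F_p)$ acts on $E$ by $E_\infty$ maps. Group actions are Borel actions unless we call them genuine. If $X$ has even cells, $K_0X$ and $K^0X$ denote the reductions of $E_0X$ and $E^0X$ modulo the maximal ideal of $E_0$. Ordinary cohomology has $\F_p$ coefficients unless stated otherwise.

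The spectra $KO$ and $KU$ are $p$-complete, and a \emph{vector bundle} is a rank zero class in one of these theories. A sphere bundle is \emph{linear} if it comes from a real vector bundle. For $p$ odd every real vector bundle underlies a complex one. Let $\B=BSL_1S$, the universal cover of $BGL_1S$. Its homotopy groups are finite $p$-groups. Since our targets are $p$-complete, we freely replace a simply connected space by another with the same $p$-completion. The groups $[X,\B]$, $KO^*X$ and $\pi_*F(X,E)^{hG}$ are naturally profinite, so there are no $\lim^1$ terms and we can pass from subcomplexes to their union by compactness.

Write $\OS Rj=\Omega^\infty\Sigma^jR$. For $k\geq1$ let $Y_{2k}=\OS{BP\langle m\rangle}{2k}$, where $m$ is least with $k\leq1+p+\dots+p^m$. Thus $Y_2$ is $\CP$, and in general the homotopy of $Y_{2k}$ is in degrees $2k+2b(p-1)$ with $b\geq0$. A \emph{Wilson space} is a finite type product of spaces $Y_{2k}$. We need the following facts from \cite{wilson,rw}. The projection $\OS{BP}{2k}\to Y_{2k}$ has a section. The spaces $\OS{BP}{2k}$ and $\OS{MU}{2k}$ are $p$-locally Wilson spaces. Their homology and cohomology are polynomial on even generators. In particular every Wilson space has even cells and polynomial cohomology.

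\subsection*{Results about Orientations}
The least positive $i$ divisible by $p-1$ with $H^{2i}Y_{2k}\neq0$ is $\operatorname{lcm}(k,p-1)$, as one sees from rational cohomology. So Theorem \ref{main} gives:

\begin{cor}
With $G$ as in Theorem \ref{main}, every sphere bundle over $Y_{2k}$ is $EO$-orientable if and only if $\operatorname{lcm}(k,p-1)>n$.
\end{cor}

For $n=p-1$ the condition says that $k$ does not divide $p-1$. The two theorems of Chatham quoted above are the cases $k=2p-2$ and $k=p$. At odd primes we also obtain information about individual bundles over an arbitrary Wilson space.

\begin{thm}\label{skeleton}
Let $p$ be odd, let $G$ be any finite subgroup of the extended stabilizer group, and let $f$ be a sphere bundle over any Wilson space $Y$.
\begin{enumerate}
\item If $f$ is trivial on the $2n$-skeleton of $Y$, then $f$ is $EO$-orientable.
\item If $n=p-1$ and $G\cap\Sn$ has an element of order $p$, then $f$ is $EO$-orientable if and only if $P^1$ annihilates its mod $p$ Thom class.
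\end{enumerate}
\end{thm}

By (1), orientability depends only on the restriction to the $2n$-skeleton. Above height $p-1$ we do not determine exactly which restrictions give orientable bundles.

\subsection*{Outline}
Section \ref{sec-groups} treats sphere bundles over classifying spaces, using the Segal conjecture. Section \ref{sec-linear} reduces Theorem \ref{linear} to that case. Section \ref{sec-free} proves the freeness statement for Morava $K$-theory, and Section \ref{sec-thom} uses it to construct Thom classes. Section \ref{sec-orient} gives an obstruction to orientability and proves Theorems \ref{main} and \ref{skeleton}.

\section{Sphere bundles over classifying spaces}\label{sec-groups}
We show that sphere bundles over products of copies of $BU$ are linear. The main input concerns finite groups. Closely related classifications by dimension functions were announced by Grodal and Smith; see \cite{krause,oy} for results in this direction. We prove the stable statement that we need by adapting Carlsson's induction \cite{carlsson}.

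Let $l$ be an integer generating $\Z_p^\times$ topologically if $p$ is odd, and let $l=3$ if $p=2$. Call a sphere bundle \emph{$\psi$-orientable} if it has a $KO$ Thom class fixed by $\psi^l$. Adams' work on $J(X)$ and the Adams conjecture give the following facts \cite[Chapter V, \S4]{may}.
\begin{itemize}
\item[(J1)] Every unit of $KO^0X$ classified by a map to $BSpin_\otimes$ has the form $\rho^l(V)\cdot\psi^l(w)/w$, where $V$ is a spin bundle, $\rho^l$ is the cannibalistic class and $w$ is a unit.
\item[(J2)] A real vector bundle is $\psi$-orientable if and only if it is in the image of $\psi^l-1$, if and only if its sphere bundle is trivial.
\end{itemize}

\begin{prop}\label{finite}
A $\psi$-orientable sphere bundle over the classifying space of a finite group is trivial.
\end{prop}

The proof takes two lemmas.

\begin{lem}\label{elementary}
If $\Pi$ is an elementary abelian $p$-group, every sphere bundle $\xi$ over $B\Pi$ is linear.
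\end{lem}
\begin{proof}
The monodromy $\Pi\to\Z_p^\times$ is trivial if $p$ is odd, and is that of a real line bundle if $p=2$. So we may assume that $\xi$ is a map to $\B$. We first find a vector bundle $V$ such that all Steenrod operations of positive degree kill the Thom class $u$ of $\xi-V$.

If $p=2$, the Stiefel--Whitney classes of $\xi$ satisfy the Wu formula, so they define a map of unstable algebras $H^*BSO\to H^*B\Pi$. By Lannes' theorem \cite{lannes} it is realized by a bundle $V$, which has the required property.

Let $p$ be odd and define $q_i$ by $P^iu=q_iu$. The classes $q_i$ and $\beta q_i$ freely generate a subalgebra $\mathcal W\subset H^*\B$ closed under Steenrod operations \cite{pt}. Its quotient by the $\beta q_i$ is the cohomology of the Adams summand $Y_{2p-2}$ of $BU$. Write $H^*B\Pi=\F_p[x_1,\dots,x_r]\otimes\Lambda(e_1,\dots,e_r)$ with $x_j=\beta e_j$. The projection to $\F_p[x_1,\dots,x_r]$ commutes with reduced powers and kills odd classes. Composing it with $\xi^*$ therefore gives a map of unstable algebras
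\[H^*Y_{2p-2}\to\F_p[x_1,\dots,x_r]\subset H^*B\Pi.\]
Realize this by a bundle $V$, again using \cite{lannes}. Then $\xi-V$ maps the augmentation ideal of $\mathcal W$ to a Steenrod submodule of the ideal $(e_1,\dots,e_r)$. Such a submodule is zero. Indeed, the Milnor primitives satisfy $Q_ie_j=x_j^{p^i}$ and $Q_ix_j=0$, and the matrix $(x_j^{p^i})_{0\leq i<r}$ and its exterior powers are nonsingular. So if $z\neq0$ has top exterior degree $s$, some $Q_{i_1}\cdots Q_{i_s}z$ is a nonzero polynomial in the $x_j$.

At either prime, the cohomology of $M(\xi-V)$ is now isomorphic to $H^*B\Pi$ over the Steenrod algebra $\mathcal A$. Adams, Gunawardena and Miller \cite[\S1]{agm} express $\Ext_{\mathcal A}^{s,t}(\F_p,H^*B\Pi)$ as a sum of groups $\Ext_{\mathcal A}^{s-i,t-i}(H^*B\Pi',\F_p)$, so it vanishes for $t-s<0$. Hence there is no obstruction in the Adams spectral sequence to realizing $u$ by a map $M(\xi-V)\to S$. This map trivializes $\xi-V$.
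\end{proof}

\begin{lem}\label{induction}
Let $\Pi$ be a finite $p$-group and $C$ a central subgroup of order $p$ contained in the Frattini subgroup $\Pi_0$. A sphere bundle $\xi$ over $B\Pi$ that is trivial on all proper subgroups is pulled back from a sphere bundle over $B(\Pi/C)$ that is trivial on all proper subgroups.
\end{lem}
\begin{proof}
Regard $\xi$ as a copy of $S$ with a $\Pi$-action. By the Segal conjecture for $C$, the Tate construction $\xi^{tC}$ is a copy of $S$ with a $\Pi/C$-action. This action is trivial on proper subgroups. Every maximal subgroup of $\Pi$ contains $C$, so we may subtract the pullback of $\xi^{tC}$ from $\xi$ and assume that $\xi^{tC}$ is trivial. We must show that $\xi$ is trivial.

Let $X=F(E\Pi_+,\xi)$ be the associated Borel complete genuine $\Pi$-spectrum. By \cite{carlsson}, its restriction to a proper subgroup $H$ is the $p$-completed genuine sphere. In particular $\Phi^HX\simeq S$. Let $\mathcal F$ be the family of subgroups not containing $C$, and put
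\[X'=E\mathcal F_+\wedge X,\qquad X''=(\widetilde E\mathcal F\wedge X)^C.\]
Then $X''$ is a genuine $\Pi/C$-spectrum with underlying Borel spectrum $\xi^{tC}$. On proper subgroups it is again a $p$-completed sphere, and so is Borel complete there.

Let $U$ be the reduced complex regular representation of $\Pi/\Pi_0$, so that $U^H\neq0$ exactly when $H\neq\Pi$. Isotropy separation gives the tower $\{(S^{-mU}\wedge X')^\Pi\}_{m\geq0}$ a finite filtration whose quotients are the towers
\begin{equation}\label{tower}
\bigl\{(S^{-mU^H}\wedge\Phi^HX)_{h(N_\Pi H/H)}\bigr\}_{m\geq0},\qquad H\in\mathcal F.
\end{equation}
Taking $m=0$ shows that $(X')^\Pi$ is connective. The terms of \eqref{tower} are Thom spectra, and in cohomology the maps multiply by the Euler class of $U^H$. If $H'/H$ is an elementary abelian subgroup of $N_\Pi H/H$, then $H'\neq\Pi$, since otherwise $H\supset\Pi_0\supset C$. So $U^{H'}\neq0$ and the Euler class restricts to zero on $H'/H$. By Quillen's theorem \cite{quillen-spectrum} it is nilpotent. An element in the inverse limit of the homotopy groups of \eqref{tower} thus has infinite Adams filtration in each term. The terms are bounded below with finitely generated homotopy groups over $\Z_p$, so both $\lim$ and $\lim^1$ vanish. We conclude that $F(S^{\infty U},X')^\Pi=0$.

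Since $S^{\infty U}$ is nonequivariantly contractible, $F(S^{\infty U},-)$ kills Borel complete spectra such as $X$. Hence $F(S^{\infty U},X'')^{\Pi/C}=0$. The cofiber $D$ of the map from $X''$ to its Borel completion vanishes on proper subgroups, so $D^{\Pi/C}=F(S^{\infty U},D)^{\Pi/C}=0$. We obtain a cofiber sequence
\[(X')^\Pi\to\xi^{h\Pi}\to(\xi^{tC})^{h\Pi/C}.\]
Its first term is connective, so a trivialization of $\xi^{tC}$ lifts to $u\in\pi_0\xi^{h\Pi}$. Restricted to $C$, this is an element of the $p$-completed Burnside ring whose degree on fixed points is a unit. The underlying degree is congruent to it mod $p$. So $u\colon S\to\xi$ is an equivariant equivalence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{finite}]
The bundle is a map to the $p$-local infinite loop space $\B$, so by transfer we may assume that the group is a $p$-group. By induction the bundle is trivial on proper subgroups. Repeated use of Lemma \ref{induction} shows that it is pulled back from an elementary abelian group. It is linear by Lemma \ref{elementary}, and hence trivial by (J2).
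\end{proof}

\begin{cor}\label{BU}
Every sphere bundle over $\bigcup_rBU^r$ is linear.
\end{cor}
\begin{proof}
By compactness it suffices to treat a bundle $\xi$ over $BU^r$. If $p$ is odd, $\xi$ has a $KO$ Thom class $u$ because $KO_*$ is even. If $p=2$, subtract a complex line bundle to make $w_2(\xi)=0$. The Atiyah--Hirzebruch differentials on the Thom class then land in subquotients of the $Sq^2$-homology of $H^*BU^r$ in degrees $8i+2$. These vanish, since the $Sq^2$-homology of $H^*BU$ is $\F_2[c_2^2,c_4^2,\dots]$. So $u$ exists in this case too.

The unit $\psi^l(u)/u$ is trivial on the $2$-skeleton, so it lifts to $BSpin_\otimes$. By (J1) we may subtract a vector bundle and assume that $\xi$ is $\psi$-orientable. For a prime $\ell\neq p$, Brauer lifting gives a mod $p$ equivalence $BGL_\infty(\overline\F_\ell)^r\to BU^r$ \cite{quillen-adams}. The source is an increasing union of classifying spaces of finite groups. So $\xi$ is trivial by Proposition \ref{finite}.
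\end{proof}

\section{Sphere bundles over Wilson spaces are linear}\label{sec-linear}
We show that maps to $\B$ cannot distinguish a space in the $\Omega$-spectrum of $BP$ from its $v_1$-periodic approximation.

Call a connected pointed space $F$ \emph{negligible} if $\Map_*(F,\B)$ is contractible. Negligible spaces are closed under retracts, pointed homotopy colimits and extensions by cofiber sequences. If a fibration $X\to X'$ has negligible fibers, then $\Map(X',\B)\to\Map(X,\B)$ is an equivalence, because $X$ is the homotopy colimit of the fibers.

The next lemma is a multiplicative form of Lee's vanishing theorem for stable cohomotopy \cite{lee}. Compare Carmeli's use of the Tate construction in \cite{carmeli}.

\begin{lem}\label{EM}
The space $X=K(\Z/p,2)$ is negligible.
\end{lem}
\begin{proof}
The inclusion $i\colon*\to X$ has fibers $BC_p$, so there is a fiberwise norm map $i_!\to i_*$ on local systems of spectra \cite[\S6.1.6]{lurie}. Let $i_t$ be its cofiber. For a sphere bundle $\xi$ over $X$, the natural map $\xi\to i_*i^*\xi\to i_ti^*\xi$ is fiberwise the map $S\to S^{tC_p}$, which is an equivalence by the Segal conjecture. So $i^*\colon\Map(X,BGL_1S)\to BGL_1S$ has a left inverse. Constant maps give it a right inverse, so it is an equivalence.
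\end{proof}

Let $\N$ be the class of $1$-connective $p$-local spectra $z$ with $\Omega^\infty z$ negligible. If $z'\to z\to z''$ is a cofiber sequence of $1$-connective spectra and $z'\in\N$, then $z\in\N$ if and only if $z''\in\N$. Since $\N$ is also closed under retracts and filtered colimits, it is closed under all colimits and extensions. It contains the $1$-connective rational spectra. By Lemma \ref{EM} it contains $\Sigma^2H\pi$ for every $p$-torsion group $\pi$. Hence it contains $\Sigma^mH\pi$ for all $m\geq3$ and all $\Z_{(p)}$-modules $\pi$.

It follows that the condition $\tau_{\geq m}z\in\N$ is independent of $m\geq4$, and that it implies $\tau_{\geq3}z\in\N$. Let $\N'$ consist of the $p$-local spectra all of whose positive and negative suspensions satisfy this condition. This is a localizing subcategory, because the cofibers of $z'\to z$ and of $\tau_{\geq4}z'\to\tau_{\geq4}z$ have the same $5$-connective cover.

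\begin{lem}\label{v1}
The spectrum $BP/v_1^\infty$ is in $\N'$.
\end{lem}
\begin{proof}
It is in the localizing subcategory generated by rational spectra and the ring spectrum $P(2)=BP/(p,v_1)$, so we need only treat $P(2)$. Put $X=K(\Z/p,2)$ and $d=2p+2$. The space $QX$ has a filtration with negligible quotients $(X^{\wedge r})_{h\Sigma_r}$. So $\Sigma^\infty X\in\N$, and therefore $X\wedge z\in\N$ for every connective $z$.

Consider the composite
\[X\to K(\Z_{(p)},3)\to\OS{BP\langle1\rangle}{d}=Y_d\to\OS{BP}{d}\]
of the Bockstein, the boundary map for $v_1$, and Wilson's section (compare \cite{tamanoi}). It gives a class $\phi\in P(2)^dX$ lifting a unit multiple of $Q_1Q_0\iota\neq0$. The fiber of $P(2)\to H\F_p$ is $(2p^2-2)$-connective, so $P(2)_dX\to H_dX$ is onto. Choose a reduced class $a\in P(2)_dX$ whose homology image pairs to $1$ with the image of $\phi$. For any spectrum $z$ with a unital action of $P(2)$, the composite
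\[\Sigma^dz\xrightarrow{a}X\wedge P(2)\wedge z\to X\wedge z\xrightarrow{\phi}\Sigma^dP(2)\wedge z\to\Sigma^dz\]
is the identity, since $(\phi\wedge1)a=1$ in $\pi_0(P(2)\wedge P(2))=\F_p$. Apply this to $z=\Sigma^{-d}\tau_{\geq d}\Sigma^jP(2)$, which is connective and inherits a unital action. We see that $\tau_{\geq d}\Sigma^jP(2)\in\N$ for all $j\in\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
A Wilson space is a retract of $(\CP)^r\times\Omega^\infty y$, where $y$ is a finite type wedge of spectra $\Sigma^{2k}BP$ with $k\geq2$. It suffices to treat this space. The fiber of $y\to\tau_{\geq4}v_1^{-1}y$ is $\tau_{\geq3}\Sigma^{-1}y/v_1^\infty$, which is in $\N$ by Lemma \ref{v1}. So every sphere bundle is pulled back from
\[(\CP)^r\times\Omega^\infty\tau_{\geq4}v_1^{-1}y.\]
By Hovey and Sadofsky \cite[\S4]{hsa}, $(v_1^{-1}BP)^\wedge_p=L_{K(1)}BP$ is the $p$-completion of a countable wedge of even suspensions of $E(1)$. Each of these is a summand of $p$-local complex $K$-theory. All homotopy groups involved are torsion free, so truncation commutes with completion. Thus, after $p$-completion, the displayed space is a retract of $\bigcup_rBU^r$. Now apply Corollary \ref{BU}.
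\end{proof}

\section{The $C_p$ action on $K_0(\OS{BP}{2j})$}\label{sec-free}
In this section $G$ is a finite $p$-subgroup of $\Sn$. Our goal is:

\begin{prop}\label{free}
If $Y$ is a $(2n+2)$-connective Wilson space, then the primitives $\Prim K_0Y$ form a free $\F[G]$-module.
\end{prop}

Let $R_j$ be the module of indecomposables of the Hopf algebra $K_0\OS{BP}{2j}$. The product of $BP$ makes $R=\bigoplus_{j\in\Z}R_j$ a commutative ring, and we call $j$ the \emph{weight}. It is an algebra over
\[A=\F\otimes BP^*=\F[w_1,w_2,\dots],\]
where $w_i$ is the class of $v_i$ and has weight $1-p^i$. Let $F$ be the universal $p$-typical formal group law over $A$. Ravenel and Wilson \cite[\S4]{rw} present the Hopf ring $E_*\OS{BP}{2*}$ by generators and relations. On indecomposables their theorem says that $R$ is the universal $A$-algebra with a homomorphism $b\colon\Gamma\to F$. The coefficients of $b$ are the images of the standard basis of $\widetilde K_0\CP$ and have weight $1$. By naturality, $G$ fixes $A$ and acts on $b$ by precomposition with the corresponding automorphisms of $\Gamma$.

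By Cartier theory \cite{hazewinkel}, a homomorphism $\Gamma\to F$ is a $p$-typical curve $b(x)=\sum^F_{i\geq0}b_ix^{p^i}$ satisfying $[p]_F(b(x))=b(x^{p^n})$. Write $[p]_F(b(x))=\sum^F_{m\geq1}s_mx^{p^m}$. Then
\[R=D/(r_1,r_2,\dots),\qquad D=A[b_0,b_1,\dots],\qquad r_m=s_m-b_{m-n},\]
where $b_i=0$ for $i<0$. The element $s_m$ has weight $1$ and involves only $w_1,\dots,w_m$ and $b_0,\dots,b_{m-1}$. As $[p]_F(x)$ is a power series in $x^p$, we have
\begin{equation}\label{frob}
s_m\in(b_0^p,\dots,b_{m-1}^p).
\end{equation}
Put $\widetilde R=D/(r_n,r_{n+1},\dots)$. We map $D$, $\widetilde R$ and $R$ to $A$ by sending each $b_i$ to zero.

\begin{lem}\label{tor}
We have $A\otimes^L_{\widetilde R}A\simeq A$, and $\Tor^{\widetilde R}_*(R,A)$ vanishes in weights at least $n$.
\end{lem}
\begin{proof}
Give $b_i$ degree $2p^i-1$ and $w_i$ degree $p^i-1$. Then $s_m$ is homogeneous of degree $2p^m-1$ and is the leading form of $r_m$. Over a field, $s_1=\dots=s_m=0$ says that the heights of $F$ and $b$ have sum greater than $m$. This locus in affine $2m$-space is the union of the linear subspaces
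\[w_1=\dots=w_i=b_0=\dots=b_{m-i-1}=0,\qquad0\leq i\leq m,\]
each of codimension $m$. So $s_1,\dots,s_m$ is a homogeneous regular sequence. Consequently every finite set of the $s_m$, and hence every finite set of the $r_m$, is a regular sequence.

It follows that the Koszul complex on $r_1,\dots,r_{n-1}$ resolves $R$ over $\widetilde R$. So $\Tor_*^{\widetilde R}(R,A)$ is an exterior algebra over $A$ on $n-1$ generators of weight $1$. Since $A$ has nonpositive weights, this proves the second claim.

Map $D'=A[c_0,c_1,\dots]$ to $D$ by $c_i\mapsto r_{n+i}$. Then $\widetilde R\simeq D\otimes^L_{D'}A$, so
\[A\otimes^L_{\widetilde R}A\simeq(A\otimes^L_DA)\otimes^L_{A\otimes^L_{D'}A}A.\]
By \eqref{frob}, $c_i\mapsto-b_i$ modulo the square of the augmentation ideal. So $A\otimes^L_{D'}A\to A\otimes^L_DA$ induces an isomorphism of exterior algebras, which proves the first claim.
\end{proof}

Let $C=\langle\zeta\rangle\subset G$ have order $p$. A \emph{trace} is an element $\tr(q)=\sum_{g\in C}gq$ of $R$. The traces form an ideal in $R^C$, which acts by zero on the Tate cohomology $\widehat H^*(C;R)$. Let $\bb=(b_0,b_1,\dots)\subset R$. Since $R=A\oplus\bb$ and $\tr$ kills $A$, every trace is the trace of an element of $\bb$.

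\begin{lem}\label{traces}
For each $m\geq1$ there is an ideal $\mathfrak a_m\subset\bb$ that contains $b_0,\dots,b_{m-1}$ and is generated by $np$ traces, each homogeneous for the weight.
\end{lem}
\begin{proof}
We first show that the ideal $\mathfrak t\subset R$ generated by the traces is $\bb$. The elements $\zeta q-q$ generate the ideal defined by the equation $b\circ(\zeta-1)=0$. This ideal is $\bb$, because $\zeta-1$ is a nonzero endomorphism of $\Gamma$ over the field $\F$. By \eqref{frob} and the relations $b_i=s_{i+n}$, the ideal $\bb$ is generated by the $p$th powers of its elements, and hence by the $(\zeta q-q)^p$. The coefficients of $X,\dots,X^{p-1}$ in $\prod_{g\in C}(X-gq)$ are traces. So $q^p$ and $(\zeta q)^p$ are both congruent to $\prod_ggq$ modulo $\mathfrak t$. Thus $\bb=\mathfrak t$.

The norm $q\mapsto\prod_ggq$ is multiplicative, and is additive modulo traces. So the norm of an element $y\in\bb=\mathfrak t$ is a trace. Hence all $p$ nonleading coefficients of $\prod_g(X-gy)$ are traces.

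Now let $I=(b_0,\dots,b_{m+n-2})$. By \eqref{frob}, the elements $b_0,\dots,b_{m-1}$ lie in the ideal $I^{[p]}$ generated by $p$th powers of elements of $I$. Modulo the $n-1$ elements $b_m,\dots,b_{m+n-2}$, the finitely generated ideal $I$ therefore equals its square. It is then generated by an idempotent, necessarily of weight zero. So $I$ has $n$ homogeneous generators $y$. Let $\mathfrak a_m$ be generated by the nonleading coefficients of the $n$ polynomials $\prod_g(X-gy)$. It contains each $y^p$, so it contains $I^{[p]}$.
\end{proof}

The next argument treats the idempotent ideal $\bb$ in the manner of almost ring theory \cite{gr}.

\begin{lem}\label{Rfree}
For $j\geq n$, the $\F[G]$-module $R_j$ is free.
\end{lem}
\begin{proof}
A subgroup of the units of a division algebra contains no $C_p\times C_p$. So by Chouinard's theorem \cite{chouinard} it suffices to prove $\widehat H^*(C;R_j)=0$ for $C$ of order $p$.

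Let $\mathcal K(m)$ be the Koszul complex of $R$ on the $np$ generators of $\mathfrak a_m$. Write each generator as $t=\tr(q)$ with $q\in\bb$ homogeneous. For large $m'$ we have $q=\sum q_it_i'$, where the $t_i'$ are the generators of $\mathfrak a_{m'}$. Then $t=\sum\tr(q_i)t_i'$. These equations define a $C$-equivariant, weight preserving chain map $\mathcal K(m)\to\mathcal K(m')$. It is the identity in degree $0$, and in positive degrees it is given by matrices of traces. Iterating and taking the colimit gives a complex $\mathcal K$ of the form
\[0\to\mathcal K_{np}\to\dots\to\mathcal K_1\to R\to0.\]
Traces act by zero on both $\widehat H^*(C;R)$ and $\Tor_*^{\widetilde R}(R,A)$. So for $i>0$,
\[\widehat H^*(C;\mathcal K_i)=0\qquad\text{and}\qquad\mathcal K_i\otimes^L_{\widetilde R}A=0.\]
The homology of $\mathcal K$ is killed by $\bb$, so it consists of $A$-modules. The first part of Lemma \ref{tor} now gives
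\[\mathcal K\simeq\mathcal K\otimes^L_{\widetilde R}A\simeq R\otimes^L_{\widetilde R}A.\]
By the second part, $\mathcal K$ is exact in each weight $j\geq n$. Thus $R_j$ has a finite resolution by modules with vanishing Tate cohomology, and its own Tate cohomology vanishes.
\end{proof}

\begin{proof}[Proof of Proposition \ref{free}]
The space $Y$ is a retract of a finite type product of spaces $\OS{BP}{2j+2}$ with $j\geq n$, so it suffices to treat one such space. In mod $p$ homology, double suspension maps the indecomposables for $\OS{BP}{2j}$ isomorphically onto the primitives for $\OS{BP}{2j+2}$. This is the collapse of the two bar spectral sequences in \cite{wilson,rw}. Polynomial generators in homology and cohomology lift to polynomial generators of $K_0$ and power series generators of $K^0$. So the skeletal filtration shows that double suspension
\[R_j\otimes\widetilde K_0S^2\to\Prim K_0\OS{BP}{2j+2}\]
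is an isomorphism too. It is $G$-equivariant, so Lemma \ref{Rfree} applies.
\end{proof}

\section{Splittings and Thom classes}\label{sec-thom}
Let $Z$ be a connected $G$-space and $\xi$ a sphere bundle over $Z_{hG}$. Its Thom spectrum $Z^\xi$ has a $G$-action. A \emph{$G$-Thom class} is an equivariant map $Z^\xi\to E$ that restricts on a fiber to a unit of $E_0$. An element of $\pi_0E^{hG}$ is a unit if its image in $E_0$ is. So when the action on $Z$ and $\xi$ is trivial, a $G$-Thom class exists exactly when $\xi$ is $E^{hG}$-orientable. Any sphere bundle over a connected space with even cells has a nonequivariant Thom class, since $E_*$ is even.

\begin{lem}\label{sylow}
Let $G'$ be a Sylow $p$-subgroup of $G\cap\Sn$. An $E^{hG'}$-orientable sphere bundle is $E^{hG}$-orientable.
\end{lem}
\begin{proof}
The trace is onto for unramified extensions, so there is a Witt vector $c\in\mathbb W(\F)$ with $\sum_{g\in G/G'}gc$ a unit. The spherical Witt vectors of $\F$ are \'etale over $S$, so they map to $E^{hG'}$ and $c$ lifts to $\pi_0E^{hG'}$. If $u$ is a unital $G'$-Thom class, the transfer of $cu$ is a $G$-Thom class.
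\end{proof}

In the proofs below we may thus assume that $G$ is a $p$-subgroup of $\Sn$. Because $G$ acts by $E_\infty$ maps, for each $H\subset G$ there is an equivariant multiplication $E^{\wedge G/H}\to E$ from the indexed smash product. It gives norms from $H$-equivariant to $G$-equivariant cohomology classes. In particular, the norm of an $H$-Thom class for a virtual vector bundle $V$ is a $G$-Thom class for its transfer $\tr_H^GV$.

\subsection{Descent along addition}
Let $W=\OS{MU}{2n+2}$ and $Z=\Map(G,W)$. Addition is an equivariant map $\sigma\colon Z\to W$, where $G$ acts trivially on $W$. The proof of the next result uses norms of monomials in the way introduced by Hill, Hopkins and Ravenel \cite{hhr}.

\begin{prop}\label{descent}
Let $G$ be a finite $p$-subgroup of $\Sn$ and $\xi$ a sphere bundle over $W$. If $\sigma^*\xi$ has a $G$-Thom class, then $\xi$ is $EO$-orientable.
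\end{prop}
\begin{proof}
Nonequivariantly $\sigma$ has a section, so $\Prim K_0Z\to\Prim K_0W$ is onto. The source is induced from the trivial group, and the target is free by Proposition \ref{free}. So this map of $\F[G]$-modules splits and has free kernel. The primitives are dual to the indecomposables of the power series rings $K^0Z$ and $K^0W$. Hence there are classes $z_\alpha\in\widetilde E^0Z$, with skeletal filtrations tending to infinity, such that
\begin{equation}\label{series}
K^0Z=K^0W[[\,gz_\alpha:g\in G,\ \alpha\,]].
\end{equation}
Since $G$ permutes the variables freely, a monomial $\mu$ with stabilizer $H_\mu$ has the form $\prod_{h\in H_\mu}h\mu'$ for some monomial $\mu'$. Represent $\mu'$ by a map $Z/Z_\mu\to E$, where $Z_\mu$ is a skeleton of $Z$ in the product cell structure. We can arrange that the dimension of $Z_\mu$ tends to infinity with $\mu$. The norm of $\mu'$ is an $H_\mu$-map $Z/Z_\mu\to E$ representing $\mu$, or equivalently a $G$-map $Z/Z_\mu\to F(G/H_{\mu+},E)$. For $\mu=1$ we take $Z_\mu=\emptyset$ and the unit map.

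Let $\mu$ run over orbit representatives. For connectivity reasons the wedge and the product of the spectra $\Sigma^\infty Z/Z_\mu$ agree. So we get a $G$-map $\Sigma^\infty Z_+\to\bigvee_\mu F(G/H_{\mu+},E)$. Combining it with the Thom diagonal $Z^{\sigma^*\xi}\to Z_+\wedge W^\xi$ gives an equivariant $E$-module map
\[\Psi\colon E\wedge Z^{\sigma^*\xi}\to\bigvee_\mu F(G/H_{\mu+},E)\wedge W^\xi.\]
Modulo the maximal ideal, $\Psi$ is dual to the map $\prod K^0(W^\xi)\to K^0(Z^{\sigma^*\xi})$ that multiplies by all the monomials. This is an isomorphism by \eqref{series} and the nonequivariant Thom isomorphism. So $\Psi$ is a $K(n)$-equivalence.

The summand $\mu=1$ now gives an equivariant map $W^\xi\to L_{K(n)}(E\wedge Z^{\sigma^*\xi})$. It takes the class of the bottom cell to the class of the bottom cell, because the other monomials vanish at the basepoint. Its composite with a $G$-Thom class for $\sigma^*\xi$ is a $G$-Thom class for $\xi$.
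\end{proof}

\subsection{Complex bundles}
Let $\gamma\colon W\to\OS{ku}{2n+2}\to BU$ be the infinite loop map given by the complex orientation of $ku$ and the Bott class. Let $\gamma_1$ be its pullback along evaluation $Z\to W$ at $1\in G$. Since infinite loop maps commute with transfers, $\sigma^*\gamma=\tr_1^G\gamma_1$.

\begin{thm}\label{complex}
Let $X$ be a connected space with even cells. A complex vector bundle over $X$ that is trivial on the $2n$-skeleton is $EO$-orientable, for every finite $G$.
\end{thm}
\begin{proof}
The bundle lifts to $p$-adic $ku^{2n+2}X$. It lifts further to $p$-adic $MU^{2n+2}X$, because the fiber of $MU\to ku$ has even homotopy. So it suffices to orient $\gamma$. The norm of a Thom class for $\gamma_1$ is a $G$-Thom class for $\sigma^*\gamma$, and Proposition \ref{descent} applies.
\end{proof}

\subsection{Real bundles at the prime 2}
\begin{thm}\label{real}
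Let $p=2$. Every real vector bundle over a $(2n+2)$-connective Wilson space $Y$ is $EO$-orientable, for every finite $G$.
\end{thm}

Write $r$ for realification and $c$ for complexification. For an actual complex bundle $a$, let $N(a)$ be the real bundle of its Hermitian endomorphisms. Then
\[N(a+b)=N(a)+N(b)+r(a\bar b),\qquad cN(a)=a\bar a.\]
So $N$ extends to virtual bundles by $N(a-b)=N(a)+N(b)-r(a\bar b)$, and defines a map $BU\to BO$.

\begin{lem}\label{generate}
Every real vector bundle $V$ over a $4$-connective Wilson space $Y$ has the form $N(x)+r(y)$ with $x,y\in\widetilde{KU}{}^0Y$.
\end{lem}
\begin{proof}
Proposition \ref{free} at height $1$ shows that $KU^0Y=\Z_2[[z_\alpha,\bar z_\alpha]]$. The class $cV$ is self-conjugate. So modulo the image of $cr$ it is a sum $\sum\mu\bar\mu$ of distinct self-conjugate monomials. Put $x=\sum\mu$. Then $c(V-N(x))$ is in the image of $cr$, and it remains to show $\ker c\subset\operatorname{im}r$. Since $KU^1Y=0$, the Bott sequence gives $\ker c=\eta KO^1Y=\eta^2KO^2Y$. This is in the image of $r$, because $r$ is $KO$-linear and sends the Bott class to $\eta^2$.
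\end{proof}

\begin{proof}[Proof of Theorem \ref{real}]
By Lemma \ref{generate} and Theorem \ref{complex} we need only orient $N(x)$. The bundle $x$ is pulled back from $\gamma$, so by Proposition \ref{descent} it suffices to find a $G$-Thom class for $\sigma^*N(\gamma)=N(\tr_1^G\gamma_1)$. By compactness we may work over a finite skeleton of $Z$, where $\gamma_1=a-b$ is a difference of actual bundles. We may assume that $G$ is a nontrivial $2$-subgroup of $\Sn$. Its only subgroup of order $2$ is $C=\{\pm1\}$.

Write $\tr_1^Ga=\bigoplus_ga_g$. Splitting a Hermitian matrix into blocks gives
\[N(\tr_1^Ga)=\bigoplus_gN(a_g)\oplus\bigoplus_{\{g,h\},\ g\neq h}\operatorname{Hom}(a_g,a_h).\]
The stabilizer of a summand is trivial or is $C$. In the second case the generator of $C$ exchanges $g$ and $h$. It then acts on the summand through the adjoint, and so conjugate linearly. Thus that summand is a Real bundle in Atiyah's sense. The same applies to $b$, and the cross term $r(\tr_1^Ga\cdot\overline{\tr_1^Gb})$ is a transfer from the trivial group. Therefore
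\[N(\tr_1^G\gamma_1)=\tr_1^G\alpha+\tr_C^G\beta\]
for a virtual real bundle $\alpha$ and a virtual Real bundle $\beta$. The trivial Real line is $\tr_1^C\mathbb R$, so we may arrange that $\beta$ has rank zero, and then so does $\alpha$. The bundle $\alpha$ has a nonequivariant Thom class since the base has even cells. The bundle $\beta$ has a $C$-Thom class, by the $C$-equivariant Real orientation $MU_{\mathbb R}\to E$ of \cite{hs}. The product of the norms of these classes is the required $G$-Thom class.
\end{proof}

\section{Orientations}\label{sec-orient}
It remains to produce bundles that are not orientable. We do so by evaluating at torsion points of a formal group in characteristic zero, as in the character theory of \cite{hkr}. A complex vector bundle of skeletal filtration $2m$ over a space $X$ with even cells has a \emph{leading term} in $H^{2m}(X;\Z_p)$, and every class is a leading term.

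\begin{prop}\label{obstruction}
Suppose that $G\cap\Sn$ has an element $\zeta$ of order $p$, and let $1\leq j\leq n/(p-1)$. Let $V$ be a complex vector bundle of filtration $2j(p-1)$ over $X=(\CP)^j$. If the coefficient $\lambda$ of $(x_1\cdots x_j)^{p-1}$ in its leading term is a unit, then $V$ is not $EO$-orientable.
\end{prop}
\begin{proof}
The element $\zeta$ makes $\Gamma$ a formal module over the ring of integers of $\mathbb Q_p(\zeta)$. It lifts to a formal module $\widetilde\Gamma$ over the ring of integers $\mathcal O$ of a finite extension of $\mathbb Q_p$ \cite[\S\S1, 4]{drinfeld}. The classifying map $E_0\to\mathcal O$ is $\zeta$-invariant, and $\zeta$ acts on $\widetilde\Gamma$ with derivative a primitive $p$th root of unity $\omega$. As $(\zeta-1)^{p-1}$ is a unit times $p$, the points of $\widetilde\Gamma$ fixed by $\zeta$ form an $\F_p$-vector space of dimension $n/(p-1)$. Enlarge $\mathcal O$ and choose independent fixed points $a_1,\dots,a_j$. Evaluation at them is a continuous $\zeta$-invariant ring map $e\colon E^0X\to\mathcal O$.

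A coordinate $x\in E^0\CP$ gives Thom classes $u_V$. Put $\kappa(V)=\zeta(u_V)/u_V$. If $V$ is $EO$-orientable, then $wu_V$ is $\zeta$-invariant for some unit $w$. Hence $\kappa(V)=w/\zeta(w)$ and $e(\kappa(V))=1$.

Let $L_1,\dots,L_j$ be the tautological line bundles. For $L=\prod L_i^{m_i}$, the number $e(\kappa(L))$ is the value of the power series $\zeta(x)/x$ at the fixed point $\sum m_ia_i$. This value is $\omega$ if all $m_i$ are divisible by $p$, and is $1$ otherwise. By multiplicativity and continuity, $e(\kappa(V))=\omega^\epsilon$, where $\epsilon$ is the coefficient of the identity element in the image of $V$ in the group ring
\[\F_p[L_1,\dots,L_j]/(L_i^p-1).\]
That image is $\lambda\prod_i(L_i-1)^{p-1}=\lambda\prod_i(1+L_i+\dots+L_i^{p-1})$. So $e(\kappa(V))=\omega^\lambda\neq1$.
\end{proof}

In the remaining proofs write $Y=\prod_sY_{2k_s}$, with fundamental classes $\iota_s$. Since $Y$ has even homotopy, any choice of integral classes $h_s$ of degree $2k_s$ on $(\CP)^j$ is realized by a map $(\CP)^j\to Y$ with $\iota_s\mapsto h_s$. Note also that for $p$ odd, $\psi^l-1$ acts on leading terms of degree $2i$ by $l^i-1$, which is a unit unless $p-1$ divides $i$.

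\begin{proof}[Proof of Theorem \ref{skeleton}]
By Theorem \ref{linear}, $f$ comes from a vector bundle $V$. Suppose that $f$ is trivial on the $2n$-skeleton. By (J2), $V$ restricts there to $(\psi^l-1)U$ for some $U$. The bundle $U$ extends over $Y$, because $Y$ has even cells and $p$ is odd. Then $V-(\psi^l-1)U$ also has sphere bundle $f$, and it is trivial on the $2n$-skeleton. It underlies a complex bundle with the same property, namely half its complexification. Theorem \ref{complex} gives (1).

For (2), recall that the first nonzero homotopy group of $\B$ is $\pi_{2p-2}\B=\Z/p$, and that it is detected by $q_1$. So if $q_1(f)=0$, then $f$ is trivial on the $(2p-2)$-skeleton and (1) applies. Suppose that $q_1(f)\neq0$. Take $V$ complex. After changing it by the image of $\psi^l-1$, we may assume that it has filtration $2p-2$. Its leading term is then nonzero mod $p$. In this degree $H^*Y$ is spanned by monomials in the $\iota_s$, all with exponents less than $p$. A nonzero polynomial of this kind takes a nonzero value at some point $(c_s)$ with coordinates in $\F_p$. Pull $V$ back along a map $\CP\to Y$ with $\iota_s\mapsto c_sx^{k_s}$ mod $p$, and apply Proposition \ref{obstruction} with $j=1$.
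\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (1) implies (2).

Assume (3). Any $f$ is linear by Theorem \ref{linear}. If $p=2$, then $Y$ is $(2n+2)$-connective and Theorem \ref{real} gives (1). If $p$ is odd, then $\psi^l-1$ is bijective on the reduced $K$-theory of the $2n$-skeleton. So $f$ is trivial there by (J2), and Theorem \ref{skeleton} gives (1).

Finally assume that (3) fails. The cohomology of $Y$ is torsion free, and rationally it is polynomial on generators of degrees $2k_s+2b(p-1)$ with $b\geq0$. So some monomial $\prod_s\iota_s^{m_s}$ has degree $2j(p-1)$ with $1\leq j\leq n/(p-1)$. Choose one of least degree. Then each $m_s$ is less than $p$, since otherwise we could lower it by $p-1$. Let $V$ be a complex vector bundle with this leading term.

Factor $(x_1\cdots x_j)^{p-1}$ into monomials, with $m_s$ factors of polynomial degree $k_s$ for each $s$. Each $m_s!$ is prime to $p$. So by polarization, $(x_1\cdots x_j)^{p-1}$ is a $\Z_{(p)}$-linear combination of products $\prod_sh_s^{m_s}$, where $h_s$ is an integral form of degree $k_s$. In at least one of these products the coefficient of $(x_1\cdots x_j)^{p-1}$ is a unit. By Proposition \ref{obstruction}, the pullback of $V$ along the corresponding map $(\CP)^j\to Y$ is not $EO$-orientable. So (2) fails.
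\end{proof}

\end{document}
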